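\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ZZ}{{\mathbb Z}^2}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\het}{\theta}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\ttau}{\tilde{\tau}}

\begin{document}

\title[Ergodicity for the wind-tree model]
{A short proof of the ergodic decomposition for the wind-tree model
with small obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


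\begin{abstract}
Conze and Gutkin analyzed the rational directions of the periodic
wind-tree model with small obstacles by proving that a certain
$\ZZ$-valued step cocycle is ergodic over every irrational rotation.
We give a short, self-contained proof of this theorem. It rests on
the observation that the two coordinates of the cocycle come from the
square wave over the two square roots of the rotation. We then derive
the ergodic decomposition of the billiard in direction $(p,q)$, and
correct the number of its components from $2pq$ to $4pq$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The wind-tree model is one of the oldest test cases for the ergodic
hypothesis. In its periodic version \cite{HW80}, a point moves in the
plane and bounces off $a\times b$ rectangles centered at the integer
points. A trajectory takes at most four directions, so the billiard
splits into {\em directional flows}, each preserving an infinite
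measure. These flows are often far from ergodic. For large families
of parameters, the flow in almost every direction has uncountably
many ergodic components \cite{FU14}.

Conze and Gutkin \cite{CG12} found a setting in which the behavior is
quite different.\footnote{Our references to the statements of
\cite{CG12} and to their numbers follow the arXiv version.} Let $p,q$
be coprime positive integers. Suppose that the {\em obstacles are
small}, i.\,e., $qa+pb\le1$, and that $a/b$ is irrational. They
reduce the billiard in direction $(p,q)$ to a $\ZZ$-valued step
function $\Psi$ over a circle rotation, and prove that this cocycle
is ergodic for every irrational rotation number $\al$
\cite[Theorem 9]{CG12}. It follows that the conservative part of the
flow is a finite union of isomorphic ergodic flows.

Let $\ga$ be the square wave, equal to $1$ on one half of the circle
and to $-1$ on the other. In a suitable basis, $\Psi$ is the pair
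$(\ga(x),\ga(x+t))$ with $t=\al/2$. Zhang \cite{Zh10} proved that
such a pair is ergodic, in the group generated by its values, for
almost every $t$, and for every $t\notin\Z\al+\frac12\Z$ if $\al$ is
badly approximable. See \cite{CP12} for generalizations. Zhang's
theorems do not cover $t=\al/2$ for arbitrary $\al$, and the only
proof of this case known to us is the original one.

\medskip

This note gives a short proof that $\Psi$ is ergodic for every
irrational $\al$. See Theorem~\ref{psi_thm}. From it we obtain the
ergodic decompositions of the billiard map and of the billiard flow,
and the equidistribution of collisions among the obstacles. See
Theorem~\ref{map_thm}, Theorem~\ref{flow_thm}, and
Corollary~\ref{ratio_cor}.

One point in the original statement has to be corrected. Theorems 5
and 6 of \cite{CG12} assert that there are $2pq$ ergodic components.
In fact, each of the $2pq$ invariant sets described there is the
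union of two ergodic components, which are exchanged by time
reversal. Thus the number is $4pq$. For instance, let $p=q=1$. A ball
that leaves the obstacle at the origin with slope $1$ will leave
every obstacle with two even coordinates that it meets with slope
$1$, and every obstacle with two odd coordinates with slope $-1$. The
reversed orbit meets the same obstacles and obeys the opposite rule.
See Remark~\ref{count_rem}.

\medskip

Our method is best explained by comparison with \cite{CG12}. There,
as here, one first finds a period of the cocycle, which reduces the
problem to a single coordinate of $\Psi$. The ergodicity of that
coordinate \cite[Theorem 8]{CG12} is the difficult step. Its proof
depends on the partial quotients of $\al$. For one class of $\al$ it
uses the Denjoy--Koksma inequality and a criterion on well
distributed discontinuities. For the remaining $\al$ it distinguishes
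three parity cases, locates the discontinuities of the ergodic sums,
and applies a ``filling method''.

We replace this entire step by the following observation. The
rotation by $\al$ has two square roots, the rotations by $\al/2$ and
by $\al/2+1/2$. Each coordinate of $2\Psi$ is the sum of two
consecutive values of $\ga$ along one of them. Hence the skew product
defined by either coordinate is the first return map, to the even
levels, of a skew product defined by $\ga$ itself. The latter is
ergodic by a theorem of Conze and Keane \cite{CK76}; see also
\cite{Sc77}. That theorem follows in two lines from the lemmas that
produce the first period, so we do not need to quote it.

Those lemmas are known, and are proved here for completeness.
Lemma~\ref{unit_lem} corresponds to Lemmas 9 and 12 of \cite{CG12},
and Lemma~\ref{period_lem} is a special case of the usual criterion
for essential values \cite{Sc77}, \cite[Lemma 10]{CG12}. The
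description of the billiard map by two reflections of a circle is
also due to Conze and Gutkin. What is new, as far as we know, is the
passage to the square roots and the corrected decomposition.

\medskip

Section~\ref{setting} fixes the notation and lists the textbook facts
that we use. In section~\ref{billiard} we compute the billiard map
and deduce the ergodic decompositions from Theorem~\ref{psi_thm}.
Section~\ref{cocycles} contains the proof of that theorem; it does
not depend on section~\ref{billiard}.

\section{The setting and preliminaries}\label{setting}

\subsection{Transformations and skew products}\label{skew_sub}

Our transformations are invertible and preserve a $\si$-finite,
nonatomic measure. Sets and functions are measurable, and null sets
are neglected. A transformation is {\em ergodic} if its bounded
invariant functions are constant.

\begin{lem}\label{square_lem}
Let $\tau$ be a transformation of $Y_0\sqcup Y_1$ that exchanges
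$Y_0$ and $Y_1$. Then $\tau$ is ergodic iff $\tau^2|_{Y_0}$ is
ergodic.
\end{lem}
\begin{proof}
The map $A\mapsto A\cup\tau A$ is a bijection from the
$\tau^2$-invariant subsets of $Y_0$ onto the $\tau$-invariant sets.
It preserves the properties of being null and of having null
complement.
\end{proof}

Besides the ergodicity of irrational rotations, we use three standard
facts; see, e.\,g., \cite{Aa97}. An ergodic transformation, invertible
and with nonatomic measure as above, is conservative. A suspension
flow over a conservative, ergodic transformation is conservative and
ergodic. Finally, let $A,B$ be sets of finite, positive measure for a
conservative, ergodic transformation. By {\em Hopf's ratio theorem},
almost every orbit visits both sets infinitely often, and the ratio
of the numbers of visits converges to the ratio of the measures.

Set $\T=\R/\Z$, and let $\|t\|$ be the distance from $t$ to $\Z$. For
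$\het\in\R$ and $\Phi:\T\to\Z^d$, the {\em skew product}
$\rho_{\het,\Phi}$ on $\T\times\Z^d$ and the {\em ergodic sums}
$\Phi^\het_n$ are given by
$$
\rho_{\het,\Phi}(x,g)=(x+\het,g+\Phi(x)),\qquad
\Phi_n^\het(x)=\sum_{j=0}^{n-1}\Phi(x+j\het).
$$
The invariant measure is the product of the Lebesgue measure and the
counting measure. An element $c\in\Z^d$ is a {\em period} of a
function $f$ on $\T\times\Z^d$ if $f(x,g+c)=f(x,g)$ almost
everywhere.

\subsection{The square wave and the function $\Psi$}

Let $\ga=1_{[0,1/2[}-1_{[1/2,1[}$ on $\T$. Note that
$\ga(x+\frac12)=-\ga(x)$. For $0<\al<1$ set $\om=\al/2$. The function
$\Psi=(\psi_1,\psi_2):\T\to\ZZ$ of \cite{CG12} takes the values
$(0,1)$, $(1,0)$, $(0,-1)$, $(-1,0)$ on the intervals
$$
[0,\tfrac12-\om[,\quad[\tfrac12-\om,\tfrac12[,\quad
[\tfrac12,1-\om[,\quad[1-\om,1[
$$
respectively. On these intervals the pair $(\ga(x),\ga(x+\om))$
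equals $(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$. Hence
\begin{equation}\label{psi_eq}
2\psi_1(x)=\ga(x)-\ga(x+\om),\qquad 2\psi_2(x)=\ga(x)+\ga(x+\om).
\end{equation}

\subsection{The directional billiard}

Let $0<a,b<1$. For $g\in\ZZ$ the {\em obstacle} $R_g$ is the
rectangle $g+[-\frac a2,\frac a2]\times[-\frac b2,\frac b2]$. Fix
coprime positive integers $p,q$. The phase space $\tZ$ consists of
the unit vectors with directions $(\pm p,\pm q)$ based outside the
interiors of the obstacles. The billiard flow $\tT^t$ on $\tZ$
preserves the area $\tmu$. We discard the null set of orbits that
meet a corner. Then $\tZ=\tC\sqcup\tD$, where $\tC$ consists of the
orbits that meet an obstacle.

Let $\tX\subset\tC$ be the set of outward vectors based on the
boundaries of obstacles. The {\em billiard map} $\ttau$ is the first
return map to $\tX$. Its invariant measure $\tnu$ assigns to a family
of parallel vectors based on one side the width of the beam that they
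emit.

\section{The wind-tree model with small obstacles}\label{billiard}

Throughout this section we assume that $L=qa+pb\le1$, and we set
$$
\al=\frac{qa}{L},\qquad\om=\frac{\al}{2}.
$$
Thus $\al$ is irrational iff $a/b$ is irrational.

\subsection{Coordinates for the billiard map}

For $\si=\pm1$ set $e_\si=(\si p,q)$ and
$\ell_\si(z_1,z_2)=qz_1-\si pz_2$. The lines parallel to $e_\si$ are
the level sets of $\ell_\si$.

\begin{lem}\label{lines_lem}
If $\|t\|>L/2$, the line $\{\ell_\si=t\}$ meets no obstacle. If
$\|t\|<L/2$, the centers of the obstacles that it meets form one
coset of $\Z e_\si$.
\end{lem}
\begin{proof}
The set $\ell_\si(R_g)$ is the interval of length $L\le1$ centered at
the integer $\ell_\si(g)$. Since $p,q$ are coprime, $\ell_\si$ maps
$\ZZ$ onto $\Z$ with kernel $\Z e_\si$.
\end{proof}

The remaining lines, with $\|t\|=L/2$, pass through corners.

\begin{prop}\label{coord_prop}
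There are coordinates $(x,\si,g)\in\T\times\{\pm1\}\times\ZZ$ on
$\tX$ such that the vector $(x,\si,g)$ is based on $R_g$ and has
direction $\ga(x)e_\si$, the measure $\tnu$ is a constant multiple of
the product measure, and
\begin{equation}\label{map_eq}
\ttau(x,\si,g)=(x+\om,\,-\si,\,g+\ga(x)e_\si).
\end{equation}
\end{prop}
\begin{proof}
Parameterize the boundary of each obstacle clockwise by $s\in\T$,
affinely on each side, so that the upper left, upper right, lower
right, and lower left corners are $s=0,\om,\frac12,\frac12+\om$.
Since $2L\om=qa$ and $2L(\frac12-\om)=pb$, we have
$|d\ell_\si|=2L\,ds$ on all four sides, for both values of $\si$.

At each boundary point other than a corner there is exactly one
outward unit vector parallel to $e_\si$. Give it the coordinate
$$
x=s\ \text{ if }\si=1,\qquad x=\om-s\ \text{ if }\si=-1.
$$
The width of a beam is proportional to $|d\ell_\si|$, which proves
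the claim about $\tnu$. The vector $e_1$ points outward on the top
and right sides, and $e_{-1}$ on the top and left sides. In both
cases this is the arc $0<x<\frac12$. Hence $(x,\si,g)$ has direction
$\ga(x)e_\si$. By Lemma~\ref{lines_lem}, the next obstacle is
$R_{g+\ga(x)e_\si}$.

The line of motion cuts the two obstacles in chords that differ by
the translation $\ga(x)e_\si$. On the boundary of an obstacle,
$\ell_\si$ has its extrema at $x=0$ and $x=\frac12$, and varies with
constant speed on the two arcs between them. So the ends of either
chord have coordinates $x$ and $-x$. The ball leaves the first chord
at $x$, and therefore reaches the second one at $-x$. The reflection
keeps the base point and changes $\si$ to $-\si$. The two coordinates
of a base point add up to $\om$, so the new coordinate is
$\om-(-x)$.
\end{proof}

\subsection{Ergodic components of the map and of the flow}

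Set $H=2p\Z\oplus2q\Z$, a subgroup of index $4pq$ in $\ZZ$. For
$h\in\ZZ$ let
$$
\tX(h)=\big(\T\times\{1\}\times(h+H)\big)\ \sqcup\
\big(\T\times\{-1\}\times(h+(p,q)+H)\big).
$$
This set depends only on $h$ modulo $H$. Let $\tC(h)$ be the union of
the flow orbits through $\tX(h)$.

\begin{thm}\label{map_thm}
Let $qa+pb\le1$, and let $a/b$ be irrational. The $4pq$ sets
$\tX(h)$, $h\in\ZZ/H$, form a partition of $\tX$ into
$\ttau$-invariant sets. The restrictions of $\ttau$ to them are
ergodic and pairwise isomorphic.
\end{thm}
\begin{proof}
The sets clearly partition $\tX$. The four vectors $(\pm p,\pm q)$
are congruent modulo $H$. Hence, by equation~\eqref{map_eq}, $\ttau$
exchanges the two halves of $\tX(h)$. By equations~\eqref{map_eq}
and~\eqref{psi_eq},
\begin{align*}
\ttau^2(x,1,g)&=\big(x+\al,\,1,\,g+\ga(x)(p,q)+\ga(x+\om)(-p,q)\big)\\
&=\big(x+\al,\,1,\,g+(2p\psi_1(x),2q\psi_2(x))\big).
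\end{align*}
Writing $g=h+(2pm,2qn)$, we identify $\ttau^2$ on the first half of
$\tX(h)$ with $\rho_{\al,\Psi}$. This is ergodic by
Theorem~\ref{psi_thm} below, so $\ttau|_{\tX(h)}$ is ergodic by
Lemma~\ref{square_lem}. The translation by $h$ commutes with $\ttau$
and maps $\tX(0)$ onto $\tX(h)$.
\end{proof}

\begin{thm}\label{flow_thm}
Let $qa+pb\le1$, and let $a/b$ be irrational.

\noindent{\em 1.} The set $\tC$ is the conservative part of the flow
$\tT^t$. Its ergodic components are the $4pq$ sets $\tC(h)$,
$h\in\ZZ/H$, and they are pairwise isomorphic. Time reversal
exchanges $\tC(h)$ and $\tC(h+(p,q))$.

\noindent{\em 2.} The dissipative part $\tD$ is null iff $qa+pb=1$.
Otherwise $\tD=J\times\R$, where $J$ is a countable disjoint union of
intervals of equal length, $\tmu$ is the product of the Lebesgue
measures, and $\tT^t$ is the translation along $\R$.
\end{thm}
\begin{proof}
By Lemma~\ref{lines_lem}, $\tD$ consists of the vectors with
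direction $\pm e_\si$ whose base points lie in the strips
$$
k+\tfrac L2<\ell_\si<k+1-\tfrac L2,\qquad k\in\Z.
$$
These strips have width $(1-L)/\sqrt{p^2+q^2}$, and the flow moves
along them with unit speed. This gives the description of $\tD$.

By the same lemma, every orbit in $\tC$ meets infinitely many
obstacles in both directions of time. The time between collisions
lies between $\min(1-a,1-b)$ and $\sqrt{p^2+q^2}$. So the flow on
$\tC(h)$ is a suspension over $\ttau|_{\tX(h)}$. It is conservative
and ergodic by Theorem~\ref{map_thm} and section~\ref{skew_sub}.
Translations again give the isomorphisms. Finally, an orbit in
$\tC(h)$ arrives at the obstacles centered in $h+H$ with negative
slope. The reversed orbit leaves them with negative slope, and hence
lies in $\tC(h+(p,q))$.
\end{proof}

Let $G=H\cup((p,q)+H)$. This is the group generated by $(p,q)$ and
$(p,-q)$; its index in $\ZZ$ is $2pq$.

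\begin{rem}\label{count_rem}
The sets asserted to be ergodic in \cite[Theorem 5]{CG12} are
$$
\T\times\{\pm1\}\times(h+G)=\tX(h)\sqcup\tX(h+(p,q)).
$$
Both terms on the right are invariant and have infinite measure, so
that assertion cannot hold as stated. The proof there identifies the
fiber of $\rho_{\al,\Psi}$ with $G$, whereas the displacements of
$\ttau^2$ generate only $H$. The equidistribution statement
\cite[Proposition 10]{CG12} remains true, and follows from the next
corollary.
\end{rem}

For $z\in\tC$ let $N(z,T;g)$ be the number of collisions of the orbit
of $z$ with $R_g$ during the time $[0,T]$.

\begin{cor}\label{ratio_cor}
Under the assumptions of Theorem~\ref{flow_thm}, the following holds
for almost every $z\in\tC(h)$. If $g\notin h+G$, then $N(z,T;g)=0$
for all $T$. If $g,g'\in h+G$, then $N(z,T;g)\to\infty$ and
$N(z,T;g)/N(z,T;g')\to1$ as $T\to\infty$.
\end{cor}
\begin{proof}
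The set $\tX(h)$ contains exactly one of the two circles
$\T\times\{\si\}\times\{g\}$ if $g\in h+G$, and neither of them
otherwise. All these circles have the same measure. Apply Hopf's
ratio theorem to $\ttau|_{\tX(h)}$.
\end{proof}

\section{Ergodicity of the cocycle}\label{cocycles}

\subsection{Ergodic sums and periods}

Let $m_k/n_k$ be the convergents of an irrational number $\het$, and
let $c_k\ge1$ be its partial quotients. Recall \cite{Kh} that
$n_{k+1}=c_{k+1}n_k+n_{k-1}$, that consecutive denominators are
coprime, and that $\het$ lies between $m_k/n_k$ and
$m_{k+1}/n_{k+1}$, whose distance is $1/(n_kn_{k+1})$.

\begin{lem}\label{unit_lem}
Let $\het$ be irrational. There are arbitrarily large $n$ such that
$\|n\het\|<1/(2n)$ and $\ga_n^\het$ takes only the values $\pm1$.
\end{lem}
\begin{proof}
We first find infinitely many convergents $m/n$ such that
\begin{equation}\label{odd_eq}
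n\text{ is odd},\qquad|\het-m/n|<1/(2n^2).
\end{equation}
Take a large $k$ with $n_k$ odd. If $n_{k-1}$ and $n_{k+1}$ are both
even, then $c_{k+1}$ is even. Hence $n_{k+1}>2n_k$, and $m_k/n_k$
satisfies \eqref{odd_eq}. Otherwise $m_k/n_k$ is one of two
consecutive convergents with odd denominators $n,n'$. Their distances
to $\het$ add up to $1/(nn')<1/(2n^2)+1/(2n'^2)$, so one of them
satisfies \eqref{odd_eq}. (This is Vahlen's argument.)

Fix such a convergent. The function $\ga^\het_n$ jumps by $2$ at the
points $-j\het$ and by $-2$ at the points $\frac12-j\het$, where
$0\le j<n$. With $m/n$ in place of $\het$, these points would be
exactly the even and the odd multiples of $1/(2n)$, respectively,
because $n$ is odd and prime to $m$. Passing from $m/n$ to $\het$
moves all of them in the same direction by less than $1/(2n)$, and so
preserves their cyclic order. Thus the jumps alternate, and
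$\ga_n^\het$ takes just two values, which differ by $2$. Since
$\ga_n^\het(x+\frac12)=-\ga_n^\het(x)$, these values are $\pm1$.
\end{proof}

\begin{lem}\label{period_lem}
Let $\het$ be irrational, let $\Phi:\T\to\Z^d$, and let
$K\subset\Z^d$ be finite. Suppose that there are positive integers
$r_k$ such that $\|r_k\het\|\to0$ and all $\Phi^\het_{r_k}$ take
values in $K$. Then every bounded $\rho_{\het,\Phi}$-invariant
function $f$ has a period in $K$.
\end{lem}
\begin{proof}
Translations are continuous in $L^1(\T)$. Passing to a diagonal
subsequence, we may therefore assume that $f(x+r_k\het,g)\to f(x,g)$
for almost every $x$ and all $g$. Given such an $x$, some $c\in K$
equals $\Phi^\het_{r_k}(x)$ for infinitely many $k$. Along these $k$,
the invariance of $f$ gives
$$
f(x,g)=f(x+r_k\het,g+c)\longrightarrow f(x,g+c).
$$
Hence the sets $E_c=\{x: f(x,g+c)=f(x,g)\text{ for all }g\}$,
$c\in K$, cover almost all of $\T$. Each $E_c$ is invariant under the
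rotation by $\het$, since $f(x+\het,\cdot)$ is a translate of
$f(x,\cdot)$. So one of them has full measure.
\end{proof}

\subsection{The two square roots of a rotation}

The function $\frac12\ga_2^\het(x)=\frac12(\ga(x)+\ga(x+\het))$ is
integer valued. Claim 1 below is the theorem of Conze and Keane
\cite{CK76}. Claim 2, for $\het=\al/2$, is Theorem 8 of \cite{CG12}.

\begin{prop}\label{root_prop}
Let $\het$ be irrational.

\noindent{\em 1.} The skew product $\rho_{\het,\ga}$ is ergodic.

\noindent{\em 2.} The skew product
$\rho_{2\het,\frac12\ga_2^\het}$ is ergodic.
\end{prop}
\begin{proof}
1. By Lemmas~\ref{unit_lem} and~\ref{period_lem}, a bounded invariant
function has the period $\pm1$. So it is a rotation invariant
function of $x$ alone, hence a constant.

\noindent 2. The map $\rho_{\het,\ga}$ exchanges $\T\times2\Z$ and
$\T\times(2\Z+1)$, and
$$
\rho_{\het,\ga}^2(x,2m)=\big(x+2\het,\,2(m+\tfrac12\ga_2^\het(x))\big).
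$$
Apply claim 1 and Lemma~\ref{square_lem}.
\end{proof}

\begin{thm}\label{psi_thm}
For every irrational $\al\in\,]0,1[$ the skew product
$\rho_{\al,\Psi}$ is ergodic on $\T\times\ZZ$.
\end{thm}
\begin{proof}
Let $f(x,g_1,g_2)$ be a bounded invariant function. By
equation~\eqref{psi_eq},
$$
\Psi_n^\al(x)=\tfrac12(u-v,\,u+v),\quad\text{where }
u=\ga_n^\al(x),\ v=\ga_n^\al(x+\om).
$$
For the integers $n$ given by Lemma~\ref{unit_lem} with $\het=\al$,
we have $u,v\in\{\pm1\}$. Thus $\Psi_n^\al$ takes values in
$K=\{(\pm1,0),(0,\pm1)\}$. By Lemma~\ref{period_lem}, $f$ has a
period in $K$, i.\,e., it is independent of $g_1$ or of $g_2$. So $f$
is an invariant function for $\rho_{\al,\psi_2}$ or for
$\rho_{\al,\psi_1}$.

Since $\ga(x+\frac12)=-\ga(x)$, equation~\eqref{psi_eq} says that
$$
\psi_2=\tfrac12\ga_2^{\om},\qquad\psi_1=\tfrac12\ga_2^{\om+1/2}.
$$
Both $\om$ and $\om+\frac12$ are irrational, and both have double
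$\al$ in $\T$. By Proposition~\ref{root_prop}, $\rho_{\al,\psi_2}$
and $\rho_{\al,\psi_1}$ are ergodic. Hence $f$ is constant.
\end{proof}

\end{document}
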